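\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Long Range Interactions in One Dimension:
Excitation Spectrum at the Band Splitting Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the excited states of $N$ particles with inverse square and long
range interactions whose ground state is a quartic random matrix ensemble.
At the transition where the density splits into two bands, we prove that the
$k$-th excitation energy is of exact order $kN^{-1/3}/\ln N$, in units of the
natural trap frequency, for all $k$ up to a constant times $\ln N$. This holds
for every admissible strength of the inverse square interaction and throughout
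the double scaling window. The low levels describe the transfer of particles
between the emerging bands. The logarithm is the variance of the number
transferred.
\end{abstract}
\maketitle

Ghosh \cite{Ghosh} extended the Calogero-Sutherland model (CSM)
\cite{Calogero,Sutherland} to polynomial traps with an additional long range
two body force. He obtained the ground state and observed that the density
splits into bands when the well is deep enough. The excitation spectrum was
left open. Here we determine the order of magnitude of the low lying levels at
the transition from one band to two.

Many more ground states of this kind are now known \cite{Campo,Beau}. Their
excitation energies are relaxation rates of a diffusion, which in the present
case is Dyson's Brownian motion. For a convex random matrix potential, a
spectral gap follows from convexity \cite{CL}. For the quartic double well at
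$N=\infty$, convergence to equilibrium is known up to the transition, without
a rate \cite{DGM}, and an exponential rate is known for shallow wells
\cite{Mustapha}. At the transition, the static correlations of the unitary
ensemble are governed by the Painlev\'e II equation \cite{BI,CK}. For general
coupling there is a central limit theorem for a restricted class of smooth
statistics \cite{BLS}. Critical gaps have been studied semiclassically for the
cubic matrix model, which reduces to free fermions \cite{MP}. We know of no
earlier determination of the gap at the band splitting transition, at any
coupling.

We consider the first of the two models treated in Ref.~\cite{Ghosh},
\begin{equation}
H=-\sum_i\frac{\partial^2}{\partial x_i^2}+\sum_{i<j}\frac{g}{(x_i-x_j)^2}
-2\lambda\sum_{i\ne j}\frac{P(x_i)}{x_i-x_j}+\sum_i[P^2(x_i)-P'(x_i)],
\end{equation}
where $P(x)=\gamma(x^3-ax)$, $\gamma>0$ and $g=2\lambda(\lambda-1)$. We take
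$\lambda\ge1/2$, which covers all $g\ge-1/2$. We work in the sector
$x_1<\dots<x_N$ with the Friedrichs extension, so the levels
$E_0\le E_1\le\dots$ are the same for bosons and fermions. The ground state is
\begin{equation}
\psi_0=\prod_{i<j}(x_j-x_i)^\lambda
\exp\Big[-\gamma\sum_i\Big(\frac{x_i^4}{4}-\frac{ax_i^2}{2}\Big)\Big],
\end{equation}
and the band splits at $a_c=\sqrt{2\lambda N/\gamma}$.

Our result is the following. {\it Fix $\lambda\ge1/2$ and $A>0$. There are
positive constants $c$, $C$, $N_0$, depending only on $\lambda$ and $A$, such
that for $N\ge N_0$ and $|a/a_c-1|\le AN^{-2/3}$,}
\begin{equation}
\label{main}
c\,\frac{k\sqrt{\gamma N}}{N^{1/3}\ln N}\le E_k-E_0\le
C\,\frac{k\sqrt{\gamma N}}{N^{1/3}\ln N},\qquad 1\le k\le c\ln N .
\end{equation}
For comparison, at fixed $a/a_c<0$ convexity gives
$E_1-E_0\ge2\gamma|a|$, which is of order $\sqrt{\gamma N}$.

We also obtain the ground state distribution $p(n)$ of the imbalance
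$n=\#\{i:x_i>0\}-N/2$. In the same window, for every fixed $\Lambda$ and large
$N$,
\begin{equation}
\label{gauss}
p(n)\asymp\frac1\sigma\,e^{-n^2/2\sigma^2}\quad\text{for }|n|\le\Lambda\sigma^2,
\qquad\sigma^2=\frac{\ln N}{6\pi^2\lambda}.
\end{equation}
Here $\asymp$ means that the ratio lies between positive constants independent
of $N$. Eq.~(\ref{gauss}) is the critical counterpart of the discrete Gaussian
law for well separated bands \cite{BDE}.

The proof has four steps. First we show that in every state of low energy the
density is close to its equilibrium form, except very near the origin. Next we
derive Eq.~(\ref{gauss}). We then show that typical configurations with nearly
equal imbalance can be made to merge under Dyson's Brownian motion. Finally we
compare $H$ with a harmonic oscillator in the variable $n$.

Put $R=N^{1/3}$, $\nu=1/\lambda$ and $\kappa=-2a/a_c$, and measure lengths in
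units of $(\lambda/2\gamma R)^{1/4}$. Then $\psi_0^2$ becomes the probability
measure
\begin{equation}
d\mu\propto\prod_{i<j}(x_j-x_i)^{2\lambda}e^{-\lambda\sum_iV(x_i)}dx,
\qquad V'(x)=x^3/R+\kappa Rx,
\end{equation}
and the window is $|\kappa+2|\le2A/R^2$. We write $\av{f}$ for the average in
$\mu$, and $\av{f;{\cal A}}$ for the average of $f$ times the indicator of
${\cal A}$. Let
\[
\cD(f)=\av{|\nabla f|^2},\qquad\|f\|^2=\av{f^2}+\cD(f).
\]
Substituting $\psi=f\psi_0$ gives $E_k-E_0=(2\gamma R/\lambda)^{1/2}\omega_k$,
where $0=\omega_0\le\omega_1\le\dots$ are the min-max values of $\cD$ in
$L^2(\mu)$. Thus we must prove
\begin{equation}
\label{goal}
\omega_k\asymp k/\sigma^2,\qquad1\le k\le c\sigma^2 .
\end{equation}
It is enough to use bounded Lipschitz $f$, since these are dense in the form
domain. Below, $N$ is large, and $c$, $C$ denote varying positive constants
independent of $N$.

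We begin with the loop equation \cite{Johansson}. Let
$M(z)=\sum_i(x_i-z)^{-1}$, $y=V'+2M$, and let
$F_i=-V'(x_i)+2\sum_{j\ne i}(x_i-x_j)^{-1}$ be the force. For nonreal $z$,
integration by parts gives
\begin{equation}
\label{loop}
\av{T(z)f}=\nu\Big\langle\sum_i\frac{\partial_if}{x_i-z}\Big\rangle,
\end{equation}
where
\begin{align}
T(z)&=\sum_i\Big[\frac{\nu}{(x_i-z)^2}-\frac{F_i}{x_i-z}\Big]\nonumber\\
&=V'M+M^2+(\nu-1)M'+\sum_i\Big[\frac{x_i^2+x_iz+z^2}{R}+\kappa R\Big].
\label{T1}
\end{align}

For a later interpolation we allow all $\kappa\in[-2-2A/R^2,1]$. For
$\kappa\ge-2$ the equilibrium form of $y$ is
\begin{equation}
y_0(z)=(z^2+\eta_\kappa^2)\sqrt{z^2-x_e^2}\,/R,
\end{equation}
with the root asymptotic to $z$. Here $\eta_\kappa\ge0$ and $x_e>0$ are defined
by
\[
\kappa R^2=2\eta_\kappa^2-(4R^4+\eta_\kappa^4)^{1/2},\qquad
x_e^2=2\eta_\kappa^2-2\kappa R^2 .
\]
One checks that $\eta_\kappa^2<2R^2$, that $3R^2/2<x_e^2\le4R^2$, and that
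$y_0^2-V'^2+4R^2z^2$ is constant. For $\kappa<-2$ we use the $y_0$,
$\eta_\kappa$, $x_e$ of $\kappa=-2$. With
$\tilde M=(y-z^3/R)/2=M+\kappa Rz/2$ we get
\begin{equation}
\label{T2}
T=\tfrac14(y^2-y_0^2)+(\nu-1)\tilde M'+mz+b+q(z).
\end{equation}
Here $m=\sum x_i/R$, and $b$ is $\sum x_i^2/R$ plus a real constant. The
polynomial $q$ is nonrandom. It vanishes for $\kappa\ge-2$ and is $O(|z|^2)$
for $|z|\le CR$.

For any $r>0$, partial fractions give
\begin{equation}
\label{rep}
y(z)=\Pi(z)+(z^2+r^2)^2\sum_i\frac{2}{(x_i^2+r^2)^2(x_i-z)},
\end{equation}
where $\Pi$ is the real cubic that matches $y$ and $y'$ at $\pm ir$. The total
weight in this sum is determined by
\[
\sum_i\frac{4r^2}{(x_i^2+r^2)^2}=\frac{\im y(ir)}{r}-\re y'(ir)-\frac{2r^2}{R}.
\]
Suppose that $|y|\le Cr^2$ on the disc $|z-ir|\le r/2$. Then
$\sum_i(x_i^2+r^2)^{-2}\le C/r$, and $y(r\zeta)/r^2$ is locally bounded in the
upper half plane. Any sequence of such rescaled functions has a locally
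uniformly convergent subsequence. By Stieltjes inversion, the imaginary part of
the limit on the real axis is $2\pi$ times the vague limit of
$r^{-3}\sum_i\delta_{x_i/r}$. In particular it is nonnegative.

We now define the length beyond which a configuration is near equilibrium. Let
\[
K_r=\{|z|\le3r,\ \im z\ge r/2\},\qquad d_r=r^{-2}\max_{K_r}|y-y_0| .
\]
We fix a small $\delta$ and then a large $r_*$, with $r_*\ge\eta_\kappa$ in the
window. Put $r_0=\max(r_*,\eta_\kappa)$, and call $r_0,2r_0,4r_0,\dots$ dyadic.
Let $\varrho=\varrho(x)$ be the smallest dyadic number such that $d_r\le\delta$
for all dyadic $r\ge\varrho$. Expansion at large $z$ shows that $\varrho\le CR$
for every configuration. For $1\le\eta\le2R$, Eq.~(\ref{rep}) at
$r=\varrho_\eta\equiv\max(\varrho,\eta)$ gives
\begin{equation}
\label{crude}
\sum_i\frac{1}{(x_i^2+\eta^2)^2}\le\frac{C\varrho_\eta^3}{\eta^4},\qquad
\#\{|x_i|\le2\eta\}\le C\varrho_\eta^3,\qquad
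\max_{K_\eta}|y|\le\frac{C\varrho_\eta^3}{\eta}.
\end{equation}
Moreover, if $\delta$ is small enough, $\varrho\le\eta$ and
$(1+\eta_\kappa)/\delta\le\eta\le R^{1/2}$, then
\begin{equation}
\label{fine}
|y(i\eta)+2i\eta^2|\le\frac{\eta^2}{20},\qquad
\#\{j\eta<x_i<(j+1)\eta\}\ge\frac{\eta^3}{20}\quad(j=-6,\dots,5).
\end{equation}
Indeed, along any sequence with $\delta\to0$, $y(\eta\zeta)/\eta^2$ tends to
$2i\zeta^2$, which corresponds to the density $\zeta^2/\pi$.

The goal of the first step is the bound
\begin{equation}
\label{hardy}
\av{f^2\varrho^{\,s};\varrho>r}\le Cr^{s-7}\|f\|^2,\qquad r\ge r_0,\quad
0\le s\le6,
\end{equation}
for all $f$. As in Ref.~\cite{BMP}, we test the loop equation against its own
left side. Let $r\le CR$ be dyadic, $z\in K_r$, $\tau=\im T(z)$ and
$v_i=\im(x_i-z)^{-1}$. Where $d_{2r}\le1$, Eq.~(\ref{rep}) gives
\[
|v|^2\le Cr,\quad|y|\le Cr^2,\quad|\nabla y|^2\le C/r,\quad
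\sum_iv_i=\tfrac12\im(y-V')\le CRr .
\]
Hence $|v\cdot\nabla\tau|\le Cr^2$ there. If $f$ vanishes where $d_{2r}>1$, then
Eq.~(\ref{loop}) gives
$\av{f^2\tau^2}=\nu\av{2f\tau\,v\cdot\nabla f+f^2v\cdot\nabla\tau}$. By the
Schwarz inequality,
\begin{equation}
\label{second}
\av{f^2(\im T(z))^2}\le Cr\cD(f)+Cr^2\av{f^2}.
\end{equation}
On the same set $|\nabla d_r|^2$ and $|\nabla d_{2r}|^2$ are at most $Cr^{-5}$.
Inserting a cutoff in $d_{2r}$ shows that Eq.~(\ref{second}) holds for every
$f$ if its left side is restricted to $\varrho\le r$.

Let $\Theta_r^2$ be the mean of $(\im T)^2$ over $K_r$. We claim that, for
large $r_*$,
\begin{equation}
\label{coercive}
d_{2r}\le1\ \text{ and }\ d_r\ge\delta/2\quad\Longrightarrow\quad
\Theta_r\ge cr^4 .
\end{equation}
Otherwise there is a sequence with $r\to\infty$ and $\Theta_r/r^4\to0$. Pass to
a subsequence along which $y(r\zeta)/r^2\to\hat y$ and
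\[
y_0(r\zeta)/r^2\to y_*=(\zeta^2+e^2)(\theta^2\zeta^2-\hat x^2)^{1/2},
\]
where $e$, $\theta$, $\hat x$ are the limits of $\eta_\kappa/r$, $r/R$,
$x_e/R$. By Eq.~(\ref{T2}), $m/r^3$ stays bounded and
$Q\equiv\hat y^2=y_*^2+\alpha_1\zeta+\alpha_0$ with real $\alpha_0,\alpha_1$.
Thus
\[
Q=\theta^2\zeta^6+B_4\zeta^4+B_2\zeta^2+\alpha_1\zeta+\text{const},\quad
B_4=2e^2\theta^2-\hat x^2,\quad B_2=e^2(e^2\theta^2-2\hat x^2).
\]
Note that $B_2<0$ unless $e=0$, and that $B_4<0$ if $e\theta=0$. Since $\hat y$
is analytic, the nonreal zeros of $Q$ have even multiplicity. This fact was
used in Ref.~\cite{DGM} to classify the stationary densities. We need it at all
scales, and there are two cases.

Suppose all zeros of $Q$ are real. Then so are those of
$Q''=30\theta^2\zeta^4+12B_4\zeta^2+2B_2$. This forces $e=0$, and $Q''$ has a
double zero at the origin. For a polynomial with only real zeros, a multiple
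zero of the derivative is a zero of the polynomial. Hence $Q'(0)=Q(0)=0$ and
$\alpha_0=\alpha_1=0$.

Otherwise $Q$ has a real factor $(\zeta^2+u\zeta+w)^2$ with $w>u^2/4$. If
$\theta=0$, the absence of a cubic term gives $u=0$. If $\theta>0$ and $u\ne0$,
the absence of $\zeta^5$ and $\zeta^3$ makes the remaining factor
$\theta^2[(\zeta-u)^2+w]$. Its zeros would be nonreal zeros of $Q$ of odd
multiplicity. So $u=0$, $Q$ is even, and $\alpha_1=0$. With $Z=\zeta^2$, the
derivative $dQ/dZ=3\theta^2Z^2+2B_4Z+B_2$ vanishes at $-w$ and at $-e^2$. It
has at most one zero in $Z\le0$. Hence $w=e^2$ and $\alpha_0=0$.

In both cases $\hat y=\pm y_*$, and positivity of the density selects the plus
sign. Then $d_r\to0$, a contradiction. This proves Eq.~(\ref{coercive}).

If $\varrho=2r$ with $r$ dyadic, then $d_{2r}\le\delta<d_r$. Choose a cutoff
$\chi(d_r,d_{2r})$ that equals one on this set and is supported where the
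hypothesis of Eq.~(\ref{coercive}) holds. Applying Eq.~(\ref{second}) to
$f\chi$ gives $(cr^8-Cr^2)\av{f^2\chi^2}\le Cr\|f\|^2$. Summing over dyadic $r$
proves Eq.~(\ref{hardy}).

For the second step we need a smooth substitute for $n$. Define
\begin{equation}
\label{Sdef}
S_\eta=\sum_i\arctan\frac{x_i}{\eta}=\int_\eta^\infty\re M(is)\,ds,\qquad
S=S_1/\pi .
\end{equation}
We have
\[
\arctan x-\frac\pi2\operatorname{sgn}x+\frac{x}{1+x^2}+\frac{2x}{3(1+x^2)^2}
=O\big((1+x^2)^{-2}\big).
\]
Therefore $|S-n|\le\cN$, where
$\cN=C[|y(i)|+|y'(i)|+\sum_i(1+x_i^2)^{-2}]$. By Eq.~(\ref{crude}), each of
$\cN$, $|\nabla\cN|^2$ and $|\nabla S|^2$ is at most $C\varrho^3$.

Suppose that $r_0$ is bounded independently of $N$, as it is in the window. Let
$U$ be bounded and Lipschitz with $|\nabla U|^2\le B\varrho^3$, and put
$f_U=e^{U/2}/\av{e^U}^{1/2}$. Eq.~(\ref{hardy}) gives
$\av{f_U^2\varrho^6}\le C+CB\av{f_U^2\varrho^3}$. Hence
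\begin{equation}
\label{tilt}
\av{f_U^2\varrho^6}+\|f_U\|^2\le C_B .
\end{equation}
The same bound applies to $U+s\cN$ for $|s|\le B$, so
$\ln\av{e^{U+s\cN}}$ has a bounded derivative in $s$. Consequently
\begin{equation}
\label{compare}
\av{e^{\tilde U}}\asymp\av{e^U}\quad\text{whenever }|\tilde U-U|\le B\cN .
\end{equation}

We shall prove that in the window, uniformly for $t$ in any bounded interval,
\begin{equation}
\label{laplace}
\av{e^{tn}}\asymp e^{\sigma^2t^2/2}.
\end{equation}
Let $\Phi(\kappa,\eta)=\ln\av{e^{tS_\eta}}$, and let $\av{\cdot}_t$ be the
normalized average with the extra weight $e^{tS_\eta}$. Then
\begin{equation}
\label{dPhi}
\partial_\eta\Phi=-t\av{\re M(i\eta)}_t,\qquad
\partial_\kappa\Phi=-\tfrac12\lambda R^2(\av{b}_t-\av{b}_0).
\end{equation}
We integrate along the curve $\eta=\eta_\kappa$, from a large constant
$\eta_1\ge r_*$ up to $\kappa=1$. On this curve $r_0=\eta$ and $y_0(i\eta)=0$.
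With $Y=(y-y_0)/2$,
\begin{equation}
\label{T3}
T=y_0Y+Y^2+(\nu-1)\tilde M'+mz+b .
\end{equation}
The operation
$\phi^\natural(z)=\phi(z)-\re\phi(i\eta)-(z/\eta)\im\phi(i\eta)$ removes $mz+b$
and leaves $y_0Y$ unchanged.

Let $Y_*$ be the maximum of $|Y|$ on the disc $|z-i\eta|\le\eta/4$. On this
disc $|T^\natural|\le C\Theta_\eta$, and on its boundary $|y_0|\ge c\eta^2$. If
$\varrho=\eta$, Eq.~(\ref{T3}) therefore gives
$\eta^2Y_*\le C(\Theta_\eta+Y_*^2+\eta)$ with an absolute constant. The
quadratic term can be absorbed because $Y_*\le\delta\eta^2$. If $\varrho>\eta$,
we use $Y_*\le C\varrho^3/\eta$. Eqs.~(\ref{second}) and (\ref{hardy}) then
yield
\begin{equation}
\label{Ybound}
\av{f^2Y_*^2}\le C\eta^{-3}\cD(f)+C\eta^{-2}\av{f^2}.
\end{equation}
Take $f=\varphi\,e^{tS_\eta/2}/\av{e^{tS_\eta}}^{1/2}$. Since
$|\nabla S_\eta|^2\le C\varrho^3/\eta^2$, Eq.~(\ref{hardy}) gives
\[
\cD(f)\le C\eta\av{f^2}+C\eta^{-6}\|f\|^2+2\av{|\nabla\varphi|^2}_t .
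\]
For large $\eta_1$ the middle term is absorbed. The choice $\varphi=1$ gives
$\cD(f)\le C\eta$, hence $\av{Y_*^2}_t\le C\eta^{-2}$ and
$\av{\varrho^3}_t\le C\eta^3$. The choice $\varphi=Y_*$, for which
$|\nabla\varphi|^2\le C\varrho^3/\eta^4$, then gives
\begin{equation}
\label{fourth}
\av{Y_*^4}_t\le C\eta^{-4}.
\end{equation}

The weighted loop equation is
\begin{equation}
\label{loopt}
\av{T\varphi}_t=\nu\Big\langle\sum_i\frac{\partial_i\varphi}{x_i-z}
\Big\rangle_t+\nu t\av{J\varphi}_t,\qquad
J(z)=\sum_i\frac{\partial_iS_\eta}{x_i-z}
=\frac{\eta\,\tilde M^\natural(z)}{z^2+\eta^2}.
\end{equation}
We use it for $|z-i\eta|\le\eta/8$, and put $\epsilon=\eta^{-3}+\eta/R$. The
function $\tilde M-Y$ is nonrandom and equals $i(z^2+\eta^2)+O(\eta^3/R)$. So
$J$ is a nonrandom function $i\eta+O(\eta^2/R)$ plus $O(Y_*/\eta)$. Taking
$\varphi=1$ and applying $\natural$, we find
\[
y_0\av{Y}_t=-[\nu t+2i(\nu-1)](z-i\eta)+O(\epsilon\eta).
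\]
We divide by $y_0=2i(z^2+\eta^2)+O(\eta^3/R)$ on the boundary circle and use
the maximum principle. This gives
\begin{equation}
\label{mean}
\av{Y(z)}_t=\frac{1-\nu+i\nu t/2}{z+i\eta}+O(\epsilon/\eta).
\end{equation}

Next let $\varphi$ be the real or imaginary part of
$Y(i\eta)-\av{Y(i\eta)}_t$. By Eq.~(\ref{fourth}), the terms of
Eq.~(\ref{loopt}) containing $Y^2$, $\tilde M'$ and $J$ are $O(\eta^{-3})$. The
sum containing $\partial_i\varphi$ is a fixed linear combination of
\[
[M(z)-M(w)-(z-w)M'(w)]/(z-w)^2,\qquad w=\pm i\eta .
\]
It is therefore nonrandom up to $O(Y_*/\eta^2)$. Applying $\natural$ and
dividing by $y_0$ as before, we see that $\av{Y\varphi}_t$ is independent of
$t$ up to $O(\eta^{-5})$. The same then holds for
$\av{Y(i\eta)^2}_t-\av{Y(i\eta)}_t^2$.

At $z=i\eta$ we have $\re M=\re Y$ and $\re J=\frac12\im Y'$. The real part of
Eq.~(\ref{loopt}) at this point, with $\varphi=1$, is
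\[
\av{b}_t=\tfrac12\nu t\,\im\av{Y'}_t-\re\av{Y^2}_t-(\nu-1)\re\av{\tilde M'}_t .
\]
By Eq.~(\ref{mean}), the leading $t$ dependent parts of the three terms are
$\nu^2t^2/16\eta^2$, $-\nu^2t^2/16\eta^2$ and zero. Hence
$\av{b}_t-\av{b}_0=O(\epsilon/\eta^2)$. Since $R^2d\kappa/d\eta=O(\eta)$,
Eq.~(\ref{dPhi}) becomes
\begin{equation}
\frac{d\Phi}{d\eta}=-\frac{\nu t^2}{4\eta}+O(\eta^{-4}+R^{-1}).
\end{equation}

At $\kappa=1$, the negative logarithm of the density of $\mu$ has Hessian at
least $\lambda R$. Also $|\nabla S_\eta|^2\le R$ and $\av{S_\eta}=0$. Gaussian
concentration for uniformly log-concave measures \cite{CL} gives
$0\le\Phi\le t^2/2\lambda$ there. At $\eta=\eta_1$ we thus have
$\Phi=\frac14\nu t^2\ln R+O(1)$.

It remains to move $\kappa$ by $O(R^{-2})$ to its given value, and $\eta$ from
$\eta_1$ to $1$. Here $r_0$ is bounded, so Eq.~(\ref{tilt}) applies. With
Eq.~(\ref{crude}) it bounds $\partial_\eta\Phi$. It also bounds
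$\av{b}_t-\av{b}_0$, through Eq.~(\ref{T2}) and the real part of
Eq.~(\ref{loopt}) at $i\eta$. So $\Phi$ changes by $O(1)$. Replacing $t$ by
$t/\pi$ and using Eq.~(\ref{compare}), we obtain Eq.~(\ref{laplace}).

To pass to individual probabilities we show that $p$ is log-concave. Let $p_j$
be the probability of exactly $j$ positive particles, and $\mu_j$ the
corresponding conditional measure. Let $\pi_j$ be the same measure for $N-1$
particles $w_1<\dots<w_{N-1}$ in the potential $V$. Each factor
$(w_l-w_i)_+^{2\lambda}$ is totally positive of order two. The FKG inequality
\cite{KR} therefore applies: increasing functions are positively correlated
under $\pi_j$.

Deleting the leftmost particle from $\mu_j$ gives $\pi_j$ weighted by
\[
\int_{u<\min(w_1,0)}\prod_i(w_i-u)^{2\lambda}e^{-\lambda V(u)}du,
\]
which is increasing in $w$. Deleting the rightmost particle from $\mu_{j+1}$
gives $\pi_j$ with a decreasing weight. Hence the first law stochastically
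dominates the second. Let $D_j^-$ and $D_j^+$ be the densities at the origin,
under $\mu_j$, of the last negative and the first positive particle. The
domination shows that $D_j^-$ decreases and $D_j^+$ increases with $j$. Both
$p_jD_j^-$ and $p_{j+1}D_{j+1}^+$ equal the density of $x_{N-j}$ at the origin.
So $p_{j+1}/p_j=D_j^-/D_{j+1}^+$ is nonincreasing, which is log-concavity.

For bounded $t$, consider the log-concave law $p^t(n)\propto p(n)e^{tn}$. Let
$p_*$ be its maximum, attained at $n_t$. By Eq.~(\ref{laplace}),
\[
\sum_np^t(n)e^{s(n-\sigma^2t)}\asymp e^{\sigma^2s^2/2},\qquad|s|\le1 .
\]
Taking $s=\pm1/\sigma$ puts three quarters of the mass within $C\sigma$ of
$\sigma^2t$, so $p_*\ge c/\sigma$. By log-concavity, the tail starting at $n$
and directed away from $n_t$ has mass at most $p^t(n)/p_*$. The mass at
distance at least $j$ from $n_t$ is therefore at most $2(1-p_*)^j$. Thus
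$e^{\pm p_*(n-n_t)/2}$ have bounded means. Multiplying the two means gives
$e^{\sigma^2p_*^2/4}\le C$. We conclude that $p_*\asymp1/\sigma$ and
$|n_t-\sigma^2t|\le C\sigma$.

The choice $t=n/\sigma^2$ now gives the upper bound in Eq.~(\ref{gauss}). By
log-concavity, every $|n|\le\Lambda\sigma^2$ maximizes $p^t$ for some
$|t|\le\Lambda+1$. Then
$p(n)\ge c\sigma^{-1}e^{\sigma^2t^2/2-tn}\ge c\sigma^{-1}e^{-n^2/2\sigma^2}$.
This proves Eq.~(\ref{gauss}).

From now on $\kappa$ lies in the window. We check that states of low energy are
concentrated in the range covered by Eq.~(\ref{gauss}). On the imaginary axis,
Eq.~(\ref{T1}) reads
\[
\im T(is)=\re M\,\im y+(\nu-1)\im M'+ms .
\]
Fix a dyadic $r\ge2r_0$, and let $\varrho\le r\le s$. Since $y_0(is)$ is
imaginary and $y_0'(is)$ is real, we have $|\im y|\ge cs^2(1+s/R)$ and
$|\im M'|\le Cs$. Therefore
\[
|\re M(is)|\le C\,\frac{|\im T(is)|+(1+|m|)s}{s^2(1+s/R)},\qquad
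|m|\le C_r+|\im T(ir)| .
\]
Eq.~(\ref{second}) gives $\av{f^2|\im T(is)|;\varrho\le r}\le Cs\|f\|^2$. For
$s\ge R$ its derivation needs no cutoff, because then $v_i\le1/s$,
$|\partial_iy|\le2/s^2$ and $|y|\le Cs^3/R$ for every configuration. Integrating
in Eq.~(\ref{Sdef}), we get
$\av{f^2|S|;\varrho\le r}\le C_r\sigma^2\|f\|^2$. We take $r$ large in
Eq.~(\ref{hardy}), and then $\Lambda\ge1$ large, to obtain
\begin{equation}
\label{range}
\av{f^2;|S|>\Lambda\sigma^2-1}\le\tfrac14\|f\|^2 .
\end{equation}

We also need a rough bound on the outermost particles. Integration by parts
gives
\[
\Big\langle f^2\Big[\sum_ix_iV'(x_i)-N(N-1)-\nu N\Big]\Big\rangle
=2\nu\av{f\,x\cdot\nabla f}.
\]
Hence $\av{f^2\sum x_i^4}\le CR^7\|f\|^2$, and
\begin{equation}
\label{far}
\av{f^2;\max_i|x_i|>R^2}\le C\|f\|^2/R .
\end{equation}

We come to the third step. Dyson's Brownian motion is the solution of
$dX=F(X)dt+\sqrt{2\nu}\,dB$. For $\lambda\ge1/2$ it exists for all times without
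collisions \cite{RS,LLX}. It is reversible for $\mu$, with Dirichlet form
$\nu\cD$. Put $\Gamma(x)={\mathbb E}_x[f(X_1)-f(x)]^2$, where $X_1$ is the
configuration at time one. The spectral theorem gives
$\av{\Gamma}\le2\nu\cD(f)$.

We claim that for any fixed $\varepsilon>0$ and $L$ there is a set $\cG$ of
configurations such that, for all $f$,
\begin{gather}
\av{f^2;\cG^c}\le\varepsilon\|f\|^2,\label{good}\\
[f(x)-f(x')]^2\le C_{\varepsilon,L}[\Gamma(x)+\Gamma(x')]\quad
\text{if }x,x'\in\cG,\ |S(x)-S(x')|\le L.\label{local}
\end{gather}

Let $r\ge L+2$ be a large constant. In this step, constants without a subscript
do not depend on $r$. Define a time dependent length $\eta$ with
$|\dot\eta|=\eta^2/40$ as follows. On $[0,t_1]$ it decreases from $R^{1/2}$ to
$r$. It then jumps to $r^2$, and on $[t_1,t_2]$ it increases back to $R^{1/2}$.
Thus $t_2\le80/r$. Let $W=\varrho^3$ if $\varrho>r$, and $W=0$ otherwise. We
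call a path regular if
\begin{equation}
\label{regular}
\int_0^{t_2}W(X_t)dt\le1,\qquad\sup_{t\le t_2}|S(X_t)-S(X_0)|\le1,\qquad
\max_i|X_{t_2,i}|\le R^2 .
\end{equation}
Let $\cG$ be the set of starting points from which the path is regular with
probability at least $0.9$.

For the stationary process, the forward-backward martingale decomposition
\cite{LZ} and Doob's inequality give
\begin{equation}
\label{LZ}
{\mathbb E}\,\Omega_f^2\le Ct_2\cD(f),\qquad
\Omega_f=\sup_{t\le t_2}|f(X_t)-f(X_0)| .
\end{equation}
If the first condition in Eq.~(\ref{regular}) fails, then
$f(X_0)^2\le2\int_0^{t_2}(f^2W)(X_t)dt+2\Omega_f^2$. If the second fails, we
look at the first time $S$ has changed by one, and find
$|e^i-1||f(X_0)|\le\Omega_f+\Omega_{f\exp(iS)}$. If the third fails, we use
$f(X_0)^2\le2f(X_{t_2})^2+2\Omega_f^2$. Now
$\cD(fe^{iS})\le C\|f\|^2$ by Eq.~(\ref{hardy}). So Eqs.~(\ref{hardy}),
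(\ref{far}) and (\ref{LZ}) give
$\av{f^2;\cG^c}\le C(r^{-1}+R^{-1})\|f\|^2$, which is Eq.~(\ref{good}).

To prove Eq.~(\ref{local}), we run two copies $X$, $X'$ from $x$, $x'$ with the
same noise, and add a bounded drift $u$ to $X'$ that makes them meet. Coupling
by such a change of drift is a known device \cite{Hairer,ATW}. The task is to
bound $u$ independently of $N$. We use the distance
\begin{equation}
D=\sum_iD_i=\int h(s)k_\eta(s)ds,\qquad
D_i=\Big|\arctan\frac{X_i}{\eta}-\arctan\frac{X_i'}{\eta}\Big| .
\end{equation}
Here $k_\eta(s)=\eta/(s^2+\eta^2)$, and $h(s)$ counts the segments
$[X_i,X_i']$ that contain $s$. This is a finite difference version of an
observable introduced by Bourgade \cite{Bourgade}. Let $D_c$ be the part of the
integral from $|s|\le2\eta$.

Let $X^+$ and $X^-$ be the coordinatewise maximum and minimum of the two copies.
Then $D=S_\eta(X^+)-S_\eta(X^-)$. No local time arises in $dD$, because
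$X_i-X_i'$ is absolutely continuous in time. For a single copy the drift of
$S_\eta$ is $-\im T(i\eta)$. The force $F_i$ increases with every $x_j$,
$j\ne i$. So, for fixed $\eta$ and $u=0$, the drift of $D$ is at most
$-\im[T_{X^+}(i\eta)-T_{X^-}(i\eta)]$. We have
$M_{X^+}+M_{X^-}=M_X+M_{X'}$ and
$M_{X^+}-M_{X^-}=-\int h(s)(s-z)^{-2}ds$. By Eq.~(\ref{T1}) the bound on the
drift equals
\begin{equation}
\int h(s)\Big\{\im\Big[\frac{\bar y}{(s-i\eta)^2}
+\frac{2(\nu-1)}{(s-i\eta)^3}\Big]-\frac\eta R\Big\}ds,\qquad
\bar y=\frac{y_X(i\eta)+y_{X'}(i\eta)}2 .
\end{equation}
The expression in braces is at most
\[
k_\eta(s)\Big[-2\eta\,\frac{s^2-\eta^2}{s^2+\eta^2}
+\frac{|\bar y+2i\eta^2|}{\eta}+\frac2{\eta^2}\Big].
\]
The first term in this bracket is at most $-6\eta/5$ for $|s|\ge2\eta$, and at
most $2\eta$ everywhere. Both $|\partial_\eta k_\eta|$ and
$|\partial_sk_\eta|$ are bounded by $k_\eta/\eta$. Hence, whenever
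$|\bar y+2i\eta^2|\le\eta^2/10+\eta w$,
\begin{equation}
\label{dD}
dD\le[(w-\eta)D+4\eta D_c]\,dt+D\,d\Xi+(\text{contribution of }u).
\end{equation}
Here $\Xi$ is a martingale whose quadratic variation grows at rate at most
$2\nu/\eta^2\le4/r^2$. With probability at least $0.9$, its stochastic
exponential stays in $[1/2,2]$ up to time $t_2$. Dividing $D$ by this
exponential removes the martingale term. On that event we may integrate
Eq.~(\ref{dD}) as an ordinary differential inequality, at the cost of a
constant factor.

We work on the event where, in addition, the unperturbed paths from $x$ and $x'$
are both regular. Its probability is at least $0.7$.

On $[0,t_1]$ we take $u=0$. By Eqs.~(\ref{crude}) and (\ref{fine}) we may take
$w=W(X)+W(X')$, so $\int w\,dt\le2$. The function $h$ is the absolute
difference of the counting functions of the two copies. For $|s|\le2\eta$ it is
at most $|n(X)-n(X')|$ plus the number of particles of both copies in
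$[-2\eta,2\eta]$. Since $|S(X)-S(X')|\le L+2$, this gives
$D_c\le C(\eta^3+w)$. Also $D(0)\le\pi N$ and
$\exp(-\int_t^{t_1}\eta)=(r/\eta(t))^{40}$. Therefore
\begin{equation}
D(t_1)\le CN(r/R^{1/2})^{40}
+C\int_0^{t_1}(\eta^4+\eta w)(r/\eta)^{40}dt\le Cr^3 .
\end{equation}
Because $k_{r^2}\le rk_r$, we have $D\le Cr^4$ after the jump of $\eta$.

On $[t_1,t_2]$, at times when $\varrho(X)\le\eta$, we put
$u_i=-148\,\eta\,(X_i'-X_i)$ for those $i$ with $|X_i|\le4\eta$. Otherwise
$u_i=0$. The drift is switched off permanently as soon as the condition
\begin{equation}
\label{envelope}
D<r^5(r^2/\eta)^{40}
\end{equation}
fails. While it holds, $D\le\eta^3/r$. Thus
$|y_X(i\eta)-y_{X'}(i\eta)|\le2D/\eta\le2\eta^2/r$, and we may take $w=W(X)$.

Suppose $\varrho(X)\le\eta$. Then no segment $[X_i,X_i']$ contains an interval
$[j\eta,(j+2)\eta]\subset[-6\eta,6\eta]$ with integer $j$. For if $X_i\le j\eta$
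and $X_i'\ge(j+2)\eta$, every particle of $X$ in $(j\eta,(j+1)\eta)$ has its
partner beyond $(j+2)\eta$. Eq.~(\ref{fine}) would give $D\ge\eta^3/740$, which
is excluded for large $r$. The opposite orientation is similar.

It follows that every segment meeting $[-2\eta,2\eta]$ has $|X_i|\le4\eta$, and
that $|X_i|\le4\eta$ implies $|X_i'|\le6\eta$. On $[-6\eta,6\eta]$ we have
$1/(37\eta)\le k_\eta\le1/\eta$. So $u$ contributes at most $-4\eta D_c$ to the
drift of $D$, and $|u|\le C\eta^2D\le Cr^9$. This bound on $u$ holds on all
paths.

If instead $\varrho(X)>\eta$, then $4\eta D_c\le W(X)D$. In either case the
drift of $D$ is at most $(2W-\eta)D$. On our event this gives
$D\le Cr^4(r^2/\eta)^{40}$. For large $r$, condition (\ref{envelope}) therefore
never fails, and $D(t_2)\le C_rR^{-20}$. At time $t_2$ we have
$k_\eta\ge R^{-4}$ on $[-2R^2,2R^2]$. The last condition in
Eq.~(\ref{regular}) then gives $|X'-X|\le1/R$.

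Finally, if $|X'-X|\le1/R$ at time $t_2$, we put
$u=-[3R+(1-t)^{-1}](X'-X)$ on $[t_2,1)$. The logarithmic repulsion is convex in
the ordered sector and $V''\ge-3R$, so
$[F(X')-F(X)]\cdot(X'-X)\le3R|X'-X|^2$. Hence $|X'-X|\le2(1-t)/R$, the drift is
bounded, and the copies coincide at time one.

We have constructed an adapted drift with $|u|\le C_r$ for which $X_1=X_1'$ with
probability at least $0.7$. By Girsanov's theorem, $X'$ is an unperturbed Dyson
motion under an equivalent measure. In particular it has no collisions. The
density of the original measure with respect to the new one has second moment
at most $C_r$. Let $P_x$ be the law at time one of the unperturbed motion from
$x$. By the Schwarz inequality, every measurable set ${\cal A}$ satisfies
\[
0.7\le P_x({\cal A})+C_rP_{x'}({\cal A}^c)^{1/2}.
\]
Thus $P_x$ and $P_{x'}$ have a common part of mass at least $c_r>0$.
Integrating $[f(x)-f(x')]^2\le2[f(x)-f(\xi)]^2+2[f(x')-f(\xi)]^2$ over $\xi$ in
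this common part proves Eq.~(\ref{local}).

We can now carry out the last step. Fix $\Lambda$ as in Eq.~(\ref{range}), and
let $j$ run over the possible values of $n$ with $|j|\le\Lambda\sigma^2$. The
law $p$ is even and unimodal. With Eq.~(\ref{gauss}) this gives
$p(n)\le Cp(j)e^{\Lambda|n-j|}$ for all $n$. By Eq.~(\ref{compare}),
\[
\av{e^{-2\Lambda|S-j|}}\asymp\av{e^{-3\Lambda|S-j|}}\asymp p(j).
\]
Take $U=-3\Lambda|S-j|$. Under $f_U^2\mu$ the variable $e^{\Lambda|S-j|}$ has
bounded mean. So there is a constant $\ell\ge1$ such that $|S-j|\le\ell$ with
probability at least $3/4$. Choose $\cG$ with $L=2\ell+1$, and with
$\varepsilon\le1/4$ so small that $\varepsilon\|f_U\|^2\le1/4$. This is
possible by Eq.~(\ref{tilt}). The set $G_j=\cG\cap\{|S-j|\le\ell\}$ then has
probability at least $1/2$ under $f_U^2\mu$. Using $e^U\le1$ and
Eq.~(\ref{tilt}) again, we get
\begin{equation}
\label{windows}
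c\,p(j)\le\mu(G_j)\le\av{\varrho^3;|S-j|\le\ell}\le Cp(j).
\end{equation}

Let $f_j$ be the mean of $f$ over $G_j$. We average Eq.~(\ref{local}) over
$G_j\times G_j$ and over $G_j\times G_{j+1}$. Each configuration lies in at most
$2\ell+1$ of the sets, and $p(j+1)\asymp p(j)$. Hence
\begin{equation}
\label{chain}
\sum_j\av{(f-f_j)^2;G_j}+\sum_jp(j)(f_{j+1}-f_j)^2\le C\av{\Gamma}\le C\cD(f).
\end{equation}
By Eqs.~(\ref{range}) and (\ref{good}), the configurations outside all the
$G_j$ contribute at most $\|f\|^2/2$ to $\av{f^2}$. Let $\phi$ be the linear
interpolation of the $f_j$, and let
$d\gamma_\sigma=\sigma^{-1}e^{-s^2/2\sigma^2}ds$ on the interval they span. Then
Eqs.~(\ref{gauss}), (\ref{windows}) and (\ref{chain}) give
\begin{equation}
\label{osc}
\av{f^2}\le C\cD(f)+C\int\phi^2d\gamma_\sigma,\qquad
\int\phi'^2d\gamma_\sigma\le C\cD(f).
\end{equation}

The last integral is the energy form of $-d^2/ds^2+(s/\sigma^2)\,d/ds$. On the
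whole line this oscillator has the levels $k/\sigma^2$. On an interval with
Neumann conditions its $k$-th excited level is at least $k/\sigma^2$. Indeed,
the derivative of an excited Neumann eigenfunction is a Dirichlet eigenfunction
with eigenvalue lowered by $1/\sigma^2$, and Dirichlet conditions raise all
levels. Require $\phi$ to be orthogonal to the lowest $k$ Neumann
eigenfunctions. These are $k$ linear conditions on $f$, under which
Eq.~(\ref{osc}) gives $\av{f^2}\le C(1+\sigma^2/k)\cD(f)$. By the min-max
principle, $\omega_k\ge ck/\sigma^2$ for $1\le k\le\sigma^2$.

For the upper bound let $d=\sigma/\sqrt k$. For $l=0,\dots,k$, let $\phi_l(s)$
be the trapezoid supported on $[3ld,3(l+1)d]$ and equal to one on its middle
third. If $k\le c\sigma^2$ with $c$ small, then $d\ge4\ell+4$ and all supports
lie in $[0,\sigma^2/2]$. Since $kd^2=\sigma^2$, the weight $p$ is comparable to
a constant $\bar p_l$ on each support. Eq.~(\ref{windows}) and
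$|\nabla S|^2\le C\varrho^3$ give
\[
\av{\phi_l(S)^2}\ge c\,d\,\bar p_l,\qquad\cD(\phi_l(S))\le C\bar p_l/d .
\]
These $k+1$ trial functions do not overlap. Hence
$\omega_k\le C/d^2=Ck/\sigma^2$. This proves Eq.~(\ref{goal}), and with it
Eq.~(\ref{main}).

In summary, at the band splitting transition the long range extension of the
CSM has a tower of soft levels, for both bosons and fermions. The gap is smaller
than the natural frequency $\sqrt{\gamma N}$ by the factor $N^{-1/3}/\ln N$. The
power is set by the narrow region at the origin through which particles must
pass, and the logarithm by the fluctuations of the imbalance. Equivalently, the
Poincar\'e constant of the critical quartic ensemble $\mu$ is of exact order
$\ln N$ for every $\beta=2\lambda\ge1$. We have not determined the limiting
prefactor in Eq.~(\ref{main}), or its dependence on the position in the window.

\end{document}
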